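\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cX}{\mathcal X}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Oi}{O(\ell^{-\infty})}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Single Layer Operators and Eigenmode Expansions]{Single Layer Operators, Jordan Blocks, and the Divergence of Eigenmode Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the non-self-adjoint single layer operator of the Helmholtz equation on a smooth closed surface in $\R^3$. Its root vectors are known to form a Riesz basis with brackets, and Ramm asked whether the brackets can be removed. We show that they cannot. There are smooth, strictly convex surfaces, arbitrarily close to a sphere, for which no system of root vectors is even a Schauder basis. This happens for a dense $G_\delta$-set of wave numbers, which can be made to contain any given countable set.

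As an application, we show that for these surfaces and wave numbers the eigenmode expansions of the surface density and of the far field diverge for almost every incident plane wave.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

Scattering of a wave $h$ of wave number $k>0$ by a sound-soft obstacle with smooth boundary $\Gamma\subset\R^3$ leads, up to a sign, to the integral equation
\begin{equation}\label{1.1}
(A\sigma)(x)=\int_\Gamma\frac{e^{ik|x-y|}}{4\pi|x-y|}\,\sigma(y)\,dS(y)=h(x),\quad x\in\Gamma .
\end{equation}
The eigenmode expansion method of diffraction theory, also called the generalized method of eigenoscillations, solves \eqref{1.1} by expanding $h$ in the root vectors (eigenvectors and associated vectors) of $A$, see \cite{AKSV99}, \cite{Ra80}, \cite{Ra82}. On a sphere $A$ is normal, and one recovers the usual partial wave series. For general $\Gamma$ the method requires justification. Work of Ramm and Agranovich, presented in \cite{AKSV99} and \cite{Ra82}, shows that the root vectors are complete in $L^2(\Gamma)$ and form a Riesz basis \emph{with brackets}: the expansion converges unconditionally once its terms are collected into suitable finite groups. Ramm \cite{Ra82} posed the problem of whether they form a Riesz basis without brackets. We are not aware of an earlier answer.

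Our principal result, Theorem \ref{t6.1}, answers this question in the negative, already for strictly convex surfaces. The Riesz projections of simple eigenvalues can grow at any prescribed rate, and the individual terms of the expansion of a plane wave can be unbounded. The difficulty lies in the fact that the imaginary part of $A$ is a smoothing operator. Two high eigenvectors can therefore be almost parallel only if their eigenvalues are extremely close, and the shape of $\Gamma$ is the only parameter at our disposal.

Three earlier ideas enter the construction. First, for non-self-adjoint Hill operators the basis property can fail because of nearly colliding pairs of periodic eigenvalues, see Djakov and Mityagin \cite{DM06} and Gesztesy and Tkachenko \cite{GT12}. Second, a small non-self-adjoint perturbation unfolds a conical eigenvalue crossing into points with a Jordan block, see Keck, Korsch, and Mossmann \cite{KKM03}; in the physics literature such points have been produced from counterpropagating modes of a weakly deformed dielectric disk \cite{YKW18}. Third, our counterpropagating modes are quasimodes concentrated on a closed geodesic. As Arnold \cite{Ar72} pointed out, quasimodes need not be close to eigenvectors, and much of our work consists in separating the chosen pair from the remaining spectrum.

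The paper is organized as follows. Section \ref{s2} collects the required properties of $A$ and computes its shape derivative on a surface which is round near the equator. Section \ref{s3} treats the quasimodes supported near the equator and proves a non-concentration estimate for all other approximate eigenvectors. In Section \ref{s4} a small axisymmetric deformation is used to isolate two eigenvalues, which reduces the problem to a symmetric $2\times2$ matrix. In Section \ref{s5} two further deformations make one of the two modes radiate much more strongly than the other and force the eigenvalues to collide. This produces a Jordan block. The application to Ramm's problem and to eigenmode expansions is given in Section \ref{s6}. Appendix \ref{sA} contains the estimates on Legendre functions that we use.

Throughout, $\|\cdot\|$ denotes the norm in $L^2(S^2)$ or the corresponding operator norm, and $H^r=H^r(S^2)$ are the Sobolev spaces. We write $\pr fh=\int_{S^2}fh\,d\omega$ for the \emph{bilinear} pairing and $T^\top$ for the transpose of an operator $T$. If $T=T^\top$, then $\Re T=(T+T^*)/2$ and $\Im T=(T-T^*)/(2i)$ are obtained by taking the real and imaginary parts of the integral kernel. An operator is called smoothing if its kernel is smooth, and functions are identified with multiplication operators. Points $\omega\in S^2$ have height $z=\omega_3$ and longitude $\varphi$. Finally, $\C_+$ is the open upper half-plane.

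\section{Single Layer Operators on Radial Graphs}\label{s2}

For a real-valued $\rho\in C^\infty(S^2)$ we put
\[
x_\rho(\omega)=e^{\rho(\omega)}\omega,\quad \Gamma_\rho=x_\rho(S^2),\quad J_\rho=e^\rho(1+|\nabla\rho|^2)^{1/4}.
\]
The surface measure on $\Gamma_\rho$ is $J_\rho^2\,d\omega$. Hence the operator \eqref{1.1} on $\Gamma_\rho$ is unitarily equivalent to the operator $A(\rho,k)=A(\rho,k)^\top$ in $L^2(S^2)$ with kernel
\[
J_\rho(\omega)\,G(|x_\rho(\omega)-x_\rho(\omega')|)\,J_\rho(\omega'),\quad G(r)=\frac{e^{ikr}}{4\pi r}.
\]
Plane waves and far fields are represented by
\[
h_{\rho,\theta}=J_\rho e^{-ik\theta\cdot x_\rho},\quad (E_\rho f)(\theta)=\pr f{h_{\rho,\theta}},\quad\theta\in S^2,
\]
and one has
\begin{equation}\label{2.1}
\Im A(\rho,k)=\frac k{16\pi^2}E_\rho^*E_\rho .
\end{equation}

We use the following classical facts (cf.\ \cite[Chs.\ 2, 3]{CK83}, \cite[Sects.\ 7.11, 9.7]{Ta96}).
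\begin{itemize}
\item[(a)] $A(\rho,k)$ is an elliptic pseudodifferential operator of order $-1$. If $k^2$ is not a Dirichlet eigenvalue of the interior of $\Gamma_\rho$, it is an isomorphism $H^r\to H^{r+1}$ for all $r\in\R$.
\item[(b)] The single layer potential of a smooth density $\sigma$ has outward normal derivative $(K^\#+\frac12)\sigma$ when the boundary is approached from the interior. Here $K^\#$ has kernel $\partial_{\nu(x)}G(|x-y|)$.
\item[(c)] If a distribution $\psi$ satisfies $E_\rho\psi=0$, then $A(\rho,k)\psi=0$. Indeed, its single layer potential vanishes in the exterior by Rellich's lemma.
\end{itemize}
By \eqref{2.1} and (c), the nonzero eigenvalues of $A(\rho,k)$ lie in $\C_+$.

\begin{lemma}\label{l2.1}
The operator $A(\rho,k)$ is norm continuous in $(\rho,k)$ with respect to the $C^1$-norm of $\rho$. For fixed $(\rho,k)$ and $\|w\|_{C^1}\le1$,
\begin{equation}\label{2.2}
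A(\rho+w,k)=A(\rho,k)+A'[w]+O(\|w\|_{C^1}^2),
\end{equation}
where $A'[w]$ is linear in $w$ and $\|A'[w]\|\le C\|w\|_{C^1}$.
\end{lemma}
\begin{proof}
With $\rho=\rho(\omega)$, $\rho'=\rho(\omega')$, and $d=|\omega-\omega'|$, one has
\[
|x_\rho(\omega)-x_\rho(\omega')|^2=e^{\rho+\rho'}\big[d^2+4\sinh^2((\rho-\rho')/2)\big].
\]
Thus the kernel is $d^{-1}$ times a smooth function of $k$, $d$, $\rho$, $\rho'$, $(\rho-\rho')/d$, and the two gradients. The assertions follow from Taylor's formula and the Schur test.
\end{proof}

On spherical harmonics of degree $n$, the operators $A_0=A(0,k)$ and $D_0=\frac12\partial_k(kA_0)$ act as multiplication by $\alpha_n=ikj_n(k)h_n^{(1)}(k)$ and $\gamma_n=\frac12\partial_k(k\alpha_n)$, respectively. The power series of the spherical Bessel functions give
\begin{equation}\label{2.3}
\alpha_n=\frac1{2n+1}+O(n^{-3}),\quad \gamma_n=\frac{\alpha_n}2+O(n^{-3}),\quad \Im\alpha_n,\ \Im\gamma_n=O(n^{-\infty}).
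\end{equation}
In particular, for every fixed $K\in\N$ and all sufficiently large $\ell$,
\begin{equation}\label{2.4}
|\alpha_n-\alpha_\ell|\ge K/(4\ell^2)\ \text{ whenever }\ |n-\ell|\ge K.
\end{equation}

The surfaces to be perturbed are the following.

\begin{hypothesis}\label{h2.2}
Let $k>0$ and let $\rho\in C^\infty(S^2)$ be real-valued. Suppose that\\
$(i)$ $\rho$ vanishes on a band $U=\{|z|<\delta\}$ for some $\delta\in(0,1)$.\\
$(ii)$ $k^2$ is not a Dirichlet eigenvalue of the interior of $\Gamma_\rho$.
\end{hypothesis}

Under this hypothesis we abbreviate $A=A(\rho,k)$ and $h_\theta=h_{\rho,\theta}$. We fix $\chi=\chi(z)\in C_0^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ for $|z|\le\delta/2$, transfer $K^\#$ to $L^2(S^2)$ in the same way as $A$, and set
\[
D=\chi(A+K^\#).
\]

\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.2}. Then $\chi(A-A_0)$, $D-\chi D_0$, and the operator given by the imaginary part of the kernel of $D$ are smoothing. If $w$ is supported in $\{|z|<\delta/2\}$, then
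\begin{equation}\label{2.5}
A'[w]=wD+D^\top w .
\end{equation}
\end{lemma}
\begin{proof}
The kernels of $A$ and $A_0$ agree on $U\times U$. There $\omega\cdot(\omega-\omega')=d^2/2$, so the kernel of $A+K^\#$ equals $G(d)+\frac12dG'(d)=\frac12(1+ikd)G(d)$, which is the kernel of $D_0$. All kernels are smooth off the diagonal, and $\sin(k|x-y|)/|x-y|$ is smooth everywhere. This proves the first statement. On the support of $w$ the variations of $J_\rho$ and $x_\rho$ are $w$ and $w\omega$, and $\omega$ is the outward normal. Differentiating the kernel now gives \eqref{2.5}.
\end{proof}

\section{Quasimodes Near the Equator}\label{s3}

We write the normalized spherical harmonics as $Y_{n,\nu}=(2\pi)^{-1/2}y_{n,|\nu|}(z)e^{i\nu\varphi}$, $|\nu|\le n$, and denote the normalized Hermite functions by $\psi_j$, $j\ge0$. All deformations will have a profile of the following kind.

\begin{hypothesis}\label{h3.1}
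In addition to Hypothesis \ref{h2.2}, let $0\le g\in C_0^\infty((1,2))$ and $j_0\ge0$ satisfy
\[
a:=\int_\R g\psi_{j_0}^2\,ds>a':=\sup_{j\ne j_0}\int_\R g\psi_j^2\,ds .
\]
\end{hypothesis}

Such a pair $(g,j_0)$ exists. For any nonzero $g\ge0$ in $C_0^\infty((1,2))$ the numbers $\int g\psi_j^2$ are positive and tend to zero by Lemma \ref{lA.1}, so their maximum is attained at finitely many indices. The functions $\psi_j^2$ are distinct and analytic, and hence a small perturbation of $g$ leaves only one maximizing index.

For large $\ell\in\N$ we put $m=\ell-j_0$ and $g_\ell=g(\ell^{1/2}z)$, and introduce
\[
e_{1,n}=\pi^{-1/2}y_{n,m}\cos m\varphi,\quad e_{2,n}=\pi^{-1/2}y_{n,m}\sin m\varphi,\quad e_i=e_{i,\ell}.
\]
Let $\Pi$ be the orthogonal projection onto the span of $e_1,e_2$, and let $\Pi^\perp=I-\Pi$. Both are equal to their transposes. By Lemma \ref{lA.1}\,$(i)$,
\begin{equation}\label{3.1}
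\pr{g_\ell e_i}{e_j}=a_\ell\delta_{ij},\quad a_\ell\to a\ \text{ as }\ \ell\to\infty .
\end{equation}

\begin{lemma}\label{l3.2}
Assume Hypothesis \ref{h3.1}.\\
$(i)$ If $\ell/2\le|\nu|\le2\ell$ and $0\le n-|\nu|\le2\ell^{1/2}$, then, uniformly in $n$ and $\nu$,
\[
(1-\chi)Y_{n,\nu},\ (A-\alpha_n)Y_{n,\nu},\ (D-\gamma_n)Y_{n,\nu},\ (D^\top-\gamma_n)Y_{n,\nu}=\Oi\ \text{ in }L^2(S^2).
\]
$(ii)$ There are $e_1',e_2'\in\ran\Pi^\perp$ with $\|e_i'\|\le C\ell^2$ and
\begin{equation}\label{3.2}
A'[g_\ell]e_i=2\gamma_\ell a_\ell e_i+(A-\alpha_\ell)e_i'+\Oi .
\end{equation}
\end{lemma}
\begin{proof}
The first estimate in $(i)$ is Lemma \ref{lA.1}\,$(ii)$. A fixed smoothing operator maps $Y_{n,\nu}$ to $\Oi$, so the other three follow from Lemma \ref{l2.3} and transposition.

In the variable $s=\ell^{1/2}z$, the operator $\ell^{-1}(\Delta_{S^2}+\ell(\ell+1))$ acts on functions of angular frequency $\pm m$ as
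\[
\partial_s(1-s^2/\ell)\partial_s+\frac{\ell(\ell+1)-m^2-(\ell+1)s^2}{\ell-s^2}.
\]
Its coefficients are bounded in $C^\infty([1,2])$. By Lemma \ref{lA.1}\,$(i)$, each fixed power of this operator maps $g_\ell e_i$ to a function bounded in $L^2(S^2)$. On harmonics of degree $n$ its eigenvalue has modulus at least $|n-\ell|$. Therefore
\[
g_\ell e_i=\sum_{m\le n\le\ell+\ell^{1/2}}c_ne_{i,n}+\Oi,\quad c_\ell=a_\ell,\quad\sum_n c_n^2\le C.
\]
By \eqref{2.5} and $(i)$, $A'[g_\ell]e_i=\sum_n(\gamma_\ell+\gamma_n)c_ne_{i,n}+\Oi$. In view of \eqref{2.4} one can take
$e_i'=\sum_{n\ne\ell}(\gamma_\ell+\gamma_n)(\alpha_n-\alpha_\ell)^{-1}c_ne_{i,n}$.
\end{proof}

We call a family of functions $h=h_\ell$ \emph{slow} if $\|h\|_{H^r}\le C_r\ell^{r/2}$ for all integers $r\ge0$. If $u$ ranges over a bounded subset of $C^\infty(S^2)$, then $u$, $g_\ell u$, and $A'[g_\ell]u$ are slow.

\begin{lemma}\label{l3.3}
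Assume Hypothesis \ref{h3.1}, and let $M\in\N$ and $(4\ell)^{-1}\le|\zeta|\le\ell^{-1}$.\\
$(i)$ Let $T=A$ or $T=\Re A$. If $h$ is slow and $R$ is a fixed smoothing operator, then
\[
|\pr fh|+\|Rf\|+\|R(g_\ell f)\|\le C_M\big(\ell\|(T-\zeta)f\|+\ell^{-M}\|f\|\big),\quad f\in L^2(S^2).
\]
$(ii)$ For $h$ in a bounded subset of $C^\infty(S^2)$ there is a function $u$ such that $(A-\zeta)u=h+O(\ell^{-M})$ and $u=A^{-1}h+O(\ell^{-1})$ in $C^\infty(S^2)$.
\end{lemma}
\begin{proof}
The operator $\Re A$ is self-adjoint and, by \eqref{2.1}, elliptic of order $-1$. In both cases let $\Pi_T$ be the orthogonal projection onto the finite-dimensional space $\ker T\subset C^\infty(S^2)$, so that $\Pi_A=0$. Let $T^{-1}\colon H^{r+1}\to H^r$ be the partial inverse. Then
\[
u=\sum_{n=0}^{2M-1}\zeta^nT^{-n-1}h-\zeta^{-1}\Pi_Th\quad\text{satisfies}\quad(T-\zeta)u=h-\zeta^{2M}T^{-2M}h .
\]
This proves $(ii)$. For slow $h$ one has $\|u\|\le C_M\ell$, and the last term is $O(\ell^{-M})$. Since $T=T^\top$, the bound for $\pr fh$ follows. The other two bounds are obtained by applying it to the rows of the kernels of $R$ and $Rg_\ell$.
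\end{proof}

The next lemma shows that no other approximate eigenvector responds to the deformation $g_\ell$ as strongly as $e_1$ and $e_2$ do.

\begin{lemma}\label{l3.4}
Assume Hypothesis \ref{h3.1}. Let $f\in\ran\Pi^\perp$ be real-valued, with $\|f\|=1$ and $\|\Re(A-\alpha_\ell)f\|\le\ell^{-10}$. Then, uniformly in $f$ as $\ell\to\infty$,
\begin{equation}\label{3.3}
\Re\pr{A'[g_\ell]f}f\le\frac{a'+o(1)}{2\ell}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{l3.3}\,$(i)$, smoothing operators map $f$ to $O(\ell^{-9})$. In particular, $(A-\alpha_\ell)f=O(\ell^{-9})$, and hence $\|f\|_{H^{-2}}\le C\|A^2f\|\le C\ell^{-2}$. The operators $D-\frac12\chi A$ and $[A_0,\chi]$ are bounded from $H^{-2}$ to $L^2(S^2)$, the former by \eqref{2.3} and Lemma \ref{l2.3}. Consequently,
\begin{equation}\label{3.4}
\pr{A'[g_\ell]f}f=\alpha_\ell\|g_\ell^{1/2}f\|^2+O(\ell^{-2}),\qquad(A_0-\alpha_\ell)\chi f=O(\ell^{-2}).
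\end{equation}
It remains to show that $\|g_\ell^{1/2}\chi f\|^2\le a'+o(1)$.

Fix $K\ge1$ and $K'\ge100$, and split the expansion $\chi f=\sum c_{n,\nu}Y_{n,\nu}$ into three parts $f_1+f_2+f_3$. The first consists of the terms with $|n-\ell|\ge K$. By \eqref{2.4} and \eqref{3.4}, $\|f_1\|\le C/K$.

The second consists of the terms with $|n-\ell|<K$ and $n-|\nu|\ge K'$. Multiplication by $g_\ell^{1/2}$ preserves $\nu$. Applying \eqref{A.2} separately for each $n$, one obtains $\|g_\ell^{1/2}f_2\|\le CK(K')^{-1/4}$.

The third part has a bounded number of terms, and Lemma \ref{l3.2}\,$(i)$ applies to each of them. Pairing $(A-\alpha_\ell)f$ with $Y_{n,-\nu}$ gives $(\alpha_n-\alpha_\ell)c_{n,\nu}=O(\ell^{-9})$, so $c_{n,\nu}=O(\ell^{-7})$ for $n\ne\ell$. Also $c_{\ell,\pm m}=\Oi$, because $\Pi f=0$. The remaining terms have $n=\ell$ and $\ell-|\nu|\ne j_0$. Hence Lemma \ref{lA.1}\,$(i)$ and $\|\chi f\|\le1$ yield $\|g_\ell^{1/2}f_3\|^2\le a'+o(1)$.

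Letting first $\ell$, then $K'$, and then $K$ tend to infinity completes the proof.
\end{proof}

\section{An Isolated Pair of Eigenvalues}\label{s4}

In this section and the next we fix a large integer $L$, put
\[
\tau=\ell^{-L},
\]
and take $\ell$ sufficiently large. We write $X=O_*(\tau^\beta)$ if $\|X\|\le C\ell^c\tau^\beta$, where $c$ is a numerical constant \emph{independent of $L$} and $C$ is independent of $\ell$. Only finitely many such estimates occur. We may therefore assume $L$ so large that each of them implies $X=o(\tau^{\beta-1/8})$. Finally, we set
\[
\zeta_t=\alpha_\ell+2t\gamma_\ell a_\ell,\quad S_t=A+tA'[g_\ell]-\zeta_t,\quad t\in[\tau,2\tau].
\]

\begin{lemma}\label{l4.1}
Assume Hypothesis \ref{h3.1}. Then there is a $t\in[\tau,2\tau]$ such that $\Pi^\perp S_t\Pi^\perp$ is invertible in $\ran\Pi^\perp$, with inverse $O_*(\tau^{-1})$.
\end{lemma}
\begin{proof}
Step $1$: Consider the self-adjoint family $T_t=\Pi^\perp(\Re S_t)\Pi^\perp$ in $\ran\Pi^\perp$. It is real and affine in $t$. Its upper min--max values $\lambda_1(t)\ge\lambda_2(t)\ge\cdots$ are Lipschitz functions. Since $A$ maps $L^2(S^2)$ to $H^1$, it has $O(\ell^2)$ singular values above $(4\ell)^{-1}$. Thus only the $\lambda_j(t)$ with $j\le C\ell^2$ can contribute to the spectrum of $T_t$ in $(-\tau,\tau)$.

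By first-order perturbation theory, for almost every $t$ with $|\lambda_j(t)|<\tau$ there is a real normalized eigenvector $f$ for $\lambda_j(t)$ such that
\[
\lambda_j'(t)=\Re\pr{A'[g_\ell]f}f-2a_\ell\Re\gamma_\ell .
\]
Lemma \ref{l3.2}\,$(i)$ gives $\Pi\Re(A-\alpha_\ell)=\Oi$, so $\Re(A-\alpha_\ell)f=O_*(\tau)$. Hence Lemma \ref{l3.4}, \eqref{2.3}, and \eqref{3.1} yield $\lambda_j'(t)\le-(a-a')/(4\ell)$. Each $\lambda_j$ therefore passes through $(-\tau,\tau)$ at most once, and the set where $|\lambda_j|\le\tau\ell^{-4}$ has measure $O(\tau\ell^{-3})$. The union of these sets has measure $O(\tau/\ell)$. We choose $t\in[\tau,2\tau]$ outside it, so that
\begin{equation}\label{4.1}
\|T_tf\|\ge\tau\ell^{-4}\|f\|,\quad f\in\ran\Pi^\perp .
\end{equation}

Step $2$: Let $f\in\ran\Pi^\perp$, $\|f\|=1$, and suppose that $\eta=\|\Pi^\perp S_tf\|\le\tau$. Since $\Pi S_t=O_*(\tau)$, one has $(A-\alpha_\ell)f=O_*(\tau)$. By Lemmas \ref{l2.3} and \ref{l3.3}\,$(i)$, the vector $(\Im A'[g_\ell])f$ and all pairings of $f$ with slow functions are $O_*(\tau)$.

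Given $h$ in a bounded subset of $C^\infty(S^2)$, take $u$ from Lemma \ref{l3.3}\,$(ii)$ with $\zeta=\zeta_t$ and $M=2L$. Since $\Pi u=\Oi$ and $A'[g_\ell]u$ is slow,
\[
\pr fh=\pr{S_tf}u-t\pr f{A'[g_\ell]u}+O(\tau^2)=O(\eta)+O_*(\tau^2).
\]
Applying this to the rows of the kernel of $\Im A$, and using $\Im\zeta_t=\Oi$, one finds $(\Im S_t)f=O(\eta)+O_*(\tau^2)$. Now \eqref{4.1} implies $\eta\ge c\tau\ell^{-4}$ with some $c>0$. The Fredholm alternative concludes the proof.
\end{proof}

We fix $t$ as in Lemma \ref{l4.1}. For $p=(p_1,p_2)\in\R^2$ with $|p|\le\tau^{7/4}$ we consider the deformation
\begin{equation}\label{4.2}
w_p=g_\ell\big[t+\tau^{3/2}e_1+p_1\cos2m\varphi+p_2\sin2m\varphi\big],\qquad A_p=A(\rho+w_p,k).
\end{equation}
It vanishes near the equator, and
\begin{equation}\label{4.3}
\|w_p\|_{C^r}\le C_r\ell^{r+1-L},\quad r\in\N .
\end{equation}
All estimates below are uniform in $p$.

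\begin{theorem}\label{t4.2}
Assume Hypothesis \ref{h3.1}. The circle $|\zeta-\zeta_t|=\tau^{5/4}$ lies in the resolvent set of $A_p$, and the corresponding Riesz projection satisfies
\begin{equation}\label{4.4}
Q_p=\Pi+O_*(\tau^{1/2}).
\end{equation}
In particular, $Q_p$ has rank two. The restriction of $A_p-\zeta_t$ to $\ran Q_p$ is similar to a complex symmetric $2\times2$ matrix $B(p)$ which depends continuously on $p$ and satisfies
\begin{equation}\label{4.5}
B(p)=B_0(p)+O_*(\tau^2),\qquad B_0(p)=\gamma_\ell a_\ell\begin{pmatrix}p_1&p_2\\p_2&-p_1\end{pmatrix}.
\end{equation}
\end{theorem}
\begin{proof}
Let $|\zeta-\zeta_t|\le\tau^{5/4}$. By \eqref{2.2}, $A_p-\zeta=S_t+O_*(\tau^{5/4})$. Lemma \ref{l4.1} and a Neumann series show that $\Pi^\perp(A_p-\zeta)\Pi^\perp$ is invertible in $\ran\Pi^\perp$. Its inverse $R(\zeta)$, extended by zero to $\ran\Pi$, is analytic in $\zeta$ and satisfies $R(\zeta)=R(\zeta)^\top=O_*(\tau^{-1})$.

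By \eqref{3.2},
\[
\Pi^\perp A_pe_i=\Pi^\perp(A_p-\zeta)te_i'+r_i,\quad r_i=O_*(\tau^{3/2}).
\]
Therefore $R(\zeta)A_pe_i=te_i'+R(\zeta)r_i=O_*(\tau^{1/2})$ and
\[
\pr{R(\zeta)A_pe_i}{A_pe_j}=t\pr{e_i'}{\Pi^\perp A_pe_j}+\pr{r_i}{R(\zeta)A_pe_j}=O_*(\tau^2).
\]
Moreover, $\pr{A'[w_p]e_i}{e_j}=2\gamma_\ell\pr{w_pe_i}{e_j}+\Oi$ by \eqref{2.5} and Lemma \ref{l3.2}\,$(i)$. The second term in \eqref{4.2} does not contribute here, since $e_1e_ie_j$ has mean zero in $\varphi$. Integrating the other terms in $\varphi$, one finds for the Schur complement
\[
M(\zeta):=\Pi(A_p-\zeta)\Pi-\Pi A_pR(\zeta)A_p\Pi=\zeta_t-\zeta+B_0(p)+O_*(\tau^2).
\]
On the circle $|\zeta-\zeta_t|=\tau^{5/4}$ it is thus invertible, with
\begin{equation}\label{4.6}
M(\zeta)^{-1}=[\zeta_t-\zeta+B_0(p)]^{-1}+O_*(\tau^{-1/2})=O(\tau^{-5/4}).
\end{equation}
On this circle we then have
\[
(A_p-\zeta)^{-1}=R(\zeta)+[I-R(\zeta)A_p]\,\Pi M(\zeta)^{-1}\Pi\,[I-A_pR(\zeta)],
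\]
and integration proves \eqref{4.4}.

Since $Q_p=Q_p^\top$ and $\Pi(A_p-\zeta)^{-1}\Pi=M(\zeta)^{-1}$, the symmetric matrices $F_n$, $n=0,1$, with entries $\pr{(A_p-\zeta_t)^nQ_pe_i}{Q_pe_j}$ are given by
\[
F_n=-\frac1{2\pi i}\oint(\zeta-\zeta_t)^nM(\zeta)^{-1}\,d\zeta .
\]
By \eqref{4.6}, $F_0=I+O_*(\tau^{3/4})$ and $F_1=B_0(p)+O_*(\tau^2)$. The matrix of $A_p-\zeta_t$ in the basis $Q_pe_1,Q_pe_2$ is $F_0^{-1}F_1$. It is similar to $B(p)=F_0^{-1/2}F_1F_0^{-1/2}$, where the square root is defined by the binomial series. This matrix has the asserted properties.
\end{proof}

\section{Far Fields and a Jordan Block}\label{s5}

The term $\tau^{3/2}g_\ell e_1$ in \eqref{4.2} does not appear in \eqref{4.5}. Its purpose is to make the first mode radiate.

\begin{lemma}\label{l5.1}
Assume Hypothesis \ref{h3.1}. Then for no $p$ with $|p|\le\tau^{7/4}$ is $B(p)$ a multiple of the identity.
\end{lemma}
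\begin{proof}
Suppose the contrary. Then $f_i=Q_pe_i=e_i+O_*(\tau^{1/2})$, $i=1,2$, are eigenvectors of $A_p$ with the same eigenvalue $\mu=\alpha_\ell+O_*(\tau)$. Writing $E=E_{\rho+w_p}$, one infers from \eqref{2.1} that
\begin{equation}\label{5.1}
\|Ef_1\|/\|f_1\|=\|Ef_2\|/\|f_2\| .
\end{equation}
We shall compute both far fields.

Put $\sigma_\theta=A^{-1}h_\theta$, and take $u_\theta=\sigma_\theta+O(\ell^{-1})$ from Lemma \ref{l3.3}\,$(ii)$ with $h=h_\theta$, $\zeta=\mu$, and $M=2L$. By \eqref{2.2},
\[
\pr{f_i}{h_\theta}=\pr{(A-\mu)f_i}{u_\theta}+O(\tau^2)=-\pr{f_i}{A'[w_p]u_\theta}+O_*(\tau^2).
\]
Since $h_{\rho+w_p,\theta}=h_\theta+w_p(1-ik\theta\cdot\omega)h_\theta+O_*(\tau^2)$, it follows that
\[
(Ef_i)(\theta)=\pr{f_i}{w_p(1-ik\theta\cdot\omega)h_\theta-A'[w_p]u_\theta}+O_*(\tau^2).
\]
The second entry of the pairing is linear in $w_p$, and we treat the terms of \eqref{4.2} separately. The term $tg_\ell$ produces $t$ times a slow function. As $(A-\alpha_\ell)f_i=O_*(\tau)$, it contributes $O_*(\tau^2)$ by Lemma \ref{l3.3}\,$(i)$. The terms containing $p$ contribute $O_*(\tau^{7/4})$. In the remaining term we may replace $f_i$ by $e_i$, at the cost $O_*(\tau^2)$. Using \eqref{2.5} and Lemma \ref{l3.2}\,$(i)$, we arrive at
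\begin{equation}\label{5.2}
\begin{split}
(Ef_i)(\theta)&=\tau^{3/2}\pr{g_\ell e_1e_i}{b_\theta}+O_*(\tau^{7/4}),\\
b_\theta&=(1-ik\theta\cdot\omega)h_\theta-Du_\theta-\gamma_\ell u_\theta ,
\end{split}
\end{equation}
uniformly in $\theta$. The functions $b_\theta$ are bounded in $C^\infty(S^2)$.

By Hypothesis \ref{h2.2}\,$(ii)$, the single layer potential of $\sigma_\theta$ equals $e^{-ik\theta\cdot x}$ inside $\Gamma_\rho$. Thus (b) gives $-ik(\theta\cdot\omega)h_\theta=(K^\#+\frac12)\sigma_\theta$ on $U$, and so
\[
b_\theta=\tfrac12\sigma_\theta+O(\ell^{-1})\ \text{ for }\ |z|\le\delta/2 .
\]
Now $2\pi e_1e_2=y_{\ell,m}^2\sin2m\varphi$ and $2\pi e_1^2=y_{\ell,m}^2(1+\cos2m\varphi)$. The oscillating terms contribute $\Oi$ to \eqref{5.2}, by integration by parts in $\varphi$. Hence, by \eqref{3.1},
\[
Ef_2=O_*(\tau^{7/4}),\qquad(Ef_1)(\theta)=\tau^{3/2}\Big[\frac a{4\pi}\pr{\delta_{\rm eq}}{\sigma_\theta}+o(1)\Big],
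\]
where $\delta_{\rm eq}$ is arc length measure on the equator.

The continuous function $\theta\mapsto\pr{\delta_{\rm eq}}{\sigma_\theta}$ equals $E_\rho A^{-1}\delta_{\rm eq}$. By (c) it does not vanish identically, and it does not depend on $\ell$. Therefore $\|Ef_1\|\ge c\tau^{3/2}$ with some $c>0$, which contradicts \eqref{5.1}.
\end{proof}

\begin{theorem}\label{t5.2}
Assume Hypothesis \ref{h2.2}, and let $r\in\N$ and $\varepsilon>0$. Then there are real-valued functions $v,v_1,v_2,\ldots\in C^\infty(S^2)$, vanishing near the equator and of $C^r$-norm less than $\varepsilon$, with $v_n\to v$ in $C^\infty(S^2)$ and the following properties:\\
$(i)$ $A(\rho+v,k)$ has an eigenvalue $\mu\in\C_+$, $|\mu|<\varepsilon$, of algebraic multiplicity two and geometric multiplicity one.\\
$(ii)$ $A(\rho+v_n,k)$ has an algebraically simple eigenvalue $\mu_n\to\mu$, whose Riesz projection $P_n$ satisfies
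\begin{equation}\label{5.3}
\lim_{n\to\infty}\|P_nh_{\rho+v_n,\theta}\|=\infty\ \text{ for a.e.\ }\theta\in S^2 .
\end{equation}
\end{theorem}
\begin{proof}
Choose $g$ as in Hypothesis \ref{h3.1}, then $L>r+1$ large, and then $\ell$ large. By \eqref{4.3}, all $w_p$ have $C^r$-norm less than $\varepsilon$, and the disk in Theorem \ref{t4.2} lies in $\{0<|\zeta|<\varepsilon\}$. The discriminant of the characteristic polynomial of $B=B(p)$ is $4\beta_+(p)\beta_-(p)$, where
\[
\beta_\pm=\tfrac12(B_{11}-B_{22})\pm iB_{12}=\gamma_\ell a_\ell(p_1\pm ip_2)+O_*(\tau^2).
\]
On the circle $|p|=\tau^{7/4}$ the continuous function $\beta_+$ does not vanish and has winding number one. Its zero set is therefore a nonempty compact subset of the open disk. Let $q$ be a boundary point of this set. By Lemma \ref{l5.1}, $\beta_-(q)\ne0$. This proves $(i)$ with $v=w_q$.

Next, choose $q_n\to q$ with $\beta_+(q_n)\beta_-(q_n)\ne0$, and put $v_n=w_{q_n}$. In $\ran Q_{q_n}$ the operator $A_{q_n}$ has two simple eigenvalues $\mu_n\ne\mu_n'$, both tending to $\mu$. Moreover,
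\[
(\mu_n-\mu_n')P_n=(A_{q_n}-\mu_n')Q_{q_n}\to(A_q-\mu)Q_q
\]
in norm. The limit has rank one and equals its transpose. It therefore has the form $\pr\cdot ff$, where $f$ is an eigenvector of $A_q$ for $\mu$. By (c), the real-analytic function $\theta\mapsto\pr f{h_{\rho+v,\theta}}$ does not vanish identically, and so it is nonzero almost everywhere. Since $\mu_n-\mu_n'\to0$, this gives \eqref{5.3}.
\end{proof}

\section{An Application to Eigenmode Expansions}\label{s6}

Let $\cX$ be the closure in $C^\infty(S^2;\R)$ of the set of functions vanishing near the equator. This is a Fr\'echet space. If $\rho\in\cX$ is small in $C^2$, then $\Gamma_\rho$ is strictly convex, with positive Gauss curvature.

We can now state the principal result of this paper.

\begin{theorem}\label{t6.1}
Let $\mathcal K\subset(0,\infty)$ be countable, and let $F\colon\C_+\to(0,\infty)$ be continuous. For every $\rho$ in a dense $G_\delta$-subset of $\cX$ there is a dense $G_\delta$-set $\mathcal K_\rho\subset(0,\infty)$, containing $\mathcal K$, with the following property. For each $k\in\mathcal K_\rho$, the operator $A(\rho,k)$ has algebraically simple eigenvalues $\mu_j\in\C_+$, $\mu_j\to0$, whose Riesz projections $P_j$ satisfy, for a.e.\ $\theta\in S^2$,
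\begin{equation}\label{6.1}
\|P_jh_{\rho,\theta}\|>F(\mu_j)\ \text{ for all sufficiently large }j.
\end{equation}
\end{theorem}
\begin{proof}
Enlarging $\mathcal K$, we may assume that it is dense. Let $\mathcal U_j$ be the set of pairs $(\rho,k)\in\cX\times(0,\infty)$ for which $A(\rho,k)$ has an algebraically simple eigenvalue $\mu$, $0<|\mu|<1/j$, whose Riesz projection $P$ satisfies
\[
\operatorname{meas}\{\theta\in S^2\,|\,\|Ph_{\rho,\theta}\|>F(\mu)\}>4\pi-2^{-j}.
\]
By Lemma \ref{l2.1}, a simple nonzero eigenvalue and its projection depend continuously on $(\rho,k)$. Together with Fatou's lemma this shows that $\mathcal U_j$ is open.

Fix $k>0$. The functions $\rho$ satisfying Hypothesis \ref{h2.2} are dense in $\cX$. Indeed, if $\rho$ vanishes near the equator, add to it $s\psi$, where $0\le\psi\in C^\infty(S^2)$ is nonzero and supported away from the equator. The interior Dirichlet eigenvalues are continuous and strictly decreasing in $s$, so $k^2$ is not one of them for small $s>0$. By Theorem \ref{t5.2}\,$(ii)$, the open set $\{\rho\,|\,(\rho,k)\in\mathcal U_j\}$ is therefore dense in $\cX$.

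By Baire's theorem, the intersection of these sets over $j\in\N$ and $k\in\mathcal K$ is a dense $G_\delta$-set. For $\rho$ in it,
\[
\mathcal K_\rho=\{k>0\,|\,(\rho,k)\in\mathcal U_j\text{ for all }j\in\N\}
\]
is a $G_\delta$-set containing $\mathcal K$. Finally, \eqref{6.1} follows from the Borel--Cantelli lemma.
\end{proof}

For an incident plane wave, a simple eigenvalue $\mu_j$ contributes the term $\mu_j^{-1}P_jh_{\rho,\theta}$ to the eigenmode expansion of the solution of \eqref{1.1}. Up to a constant factor, it contributes $\mu_j^{-1}E_\rho P_jh_{\rho,\theta}$ to the expansion of the far field.

\begin{corollary}\label{c6.2}
Let $\mathcal K\subset(0,\infty)$ be countable. There are smooth, strictly convex, closed surfaces $\Gamma\subset\R^3$, arbitrarily close to the unit sphere in the $C^\infty$-topology, such that for all $k$ in a dense $G_\delta$-set containing $\mathcal K$ the following holds:\\
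$(i)$ No system of root vectors of the operator \eqref{1.1} is a Schauder basis of $L^2(\Gamma)$. In particular, there is no Riesz basis of root vectors.\\
$(ii)$ For almost every direction of incidence, the terms of the eigenmode expansions of the density and of the far field are unbounded. Without brackets, both series diverge in every ordering.
\end{corollary}
\begin{proof}
Apply Theorem \ref{t6.1} with $F(\mu)=(\Im\mu)^{-1/2}$, and take $\rho$ close to $0$. For a.e.\ $\theta$ and large $j$, \eqref{6.1} and \eqref{2.1} give
\[
\|P_jh_{\rho,\theta}\|>|\mu_j|^{-1/2},\qquad\|\mu_j^{-1}E_\rho P_jh_{\rho,\theta}\|>4\pi k^{-1/2}|\mu_j|^{-1}.
\]
This proves $(ii)$ and shows that $\|P_j\|\to\infty$.

Suppose that some system of root vectors is a Schauder basis. Each of its elements lies in $\ran P_j$ or in $\ker P_j$, and exactly one of them lies in the one-dimensional space $\ran P_j$. Thus $P_j$ is a coordinate projection of the basis. The coordinate projections of a Schauder basis are uniformly bounded, a contradiction.
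\end{proof}

\begin{remark}\label{r6.3}
$(i)$ The large terms occur in pairs which nearly cancel: in Theorem \ref{t5.2} the two large projections add up to $Q_{q_n}$, which is close to an orthogonal projection by \eqref{4.4}. This is consistent with convergence in brackets.\\
$(ii)$ By Theorem \ref{t5.2}\,$(i)$, for every $k>0$ the operator \eqref{1.1} has associated vectors on smooth, strictly convex surfaces arbitrarily close to the sphere.\\
$(iii)$ The construction uses deformations with small support. We make no claim about real-analytic surfaces, or about wave numbers outside $\mathcal K_\rho$.\hfill$\diamond$
\end{remark}

\appendix
\section{Estimates for Legendre Functions}\label{sA}

This appendix supplies the elementary facts about $y_{n,m}$ used in Section \ref{s3}. Recall that
\begin{equation}\label{A.1}
y_{n,m}(z)=(1-z^2)^{m/2}p_{n-m}(z),\quad 0\le m\le n,
\end{equation}
where $p_j$ is the orthonormal polynomial of degree $j$, with positive leading coefficient, for the weight $(1-z^2)^m$ on $[-1,1]$.

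\begin{lemma}\label{lA.1}
$(i)$ For fixed $j$, $\ell^{-1/4}y_{\ell,\ell-j}(\ell^{-1/2}s)\to\psi_j(s)$ as $\ell\to\infty$, locally uniformly with all derivatives.\\
$(ii)$ Let $\delta\in(0,1)$. If $\ell/2\le m\le2\ell$ and $0\le n-m\le2\ell^{1/2}$, then $|y_{n,m}(z)|\le Ce^{-c\ell}$ for $|z|\ge\delta/2$, with $C,c>0$ depending only on $\delta$.\\
$(iii)$ Let $K$ be fixed. If $\ell$ is large, $|n-\ell|\le K$, and $j=n-m\ge100$, then
\begin{equation}\label{A.2}
\int_{|z|\le2\ell^{-1/2}}y_{n,m}^2\,dz\le Cj^{-1/2},
\end{equation}
with an absolute constant $C$.
\end{lemma}
\begin{proof}
$(i)$ In the variable $s$, the weight $(1-s^2/\ell)^{\ell-j}$ converges to $e^{-s^2}$, and so do all its moments. Hence the coefficients of the orthonormal polynomials converge, and \eqref{A.1} gives the claim.

$(ii)$ On $|z|\le\ell^{-1/2}$ the weight is bounded below, so $p_{n-m}$ has bounded $L^2$-norm there. Expanding it in the Legendre polynomials of that interval gives $|p_{n-m}|\le\exp(C\ell^{1/2}\log\ell)$ on $[-1,1]$. For $|z|\ge\delta/2$ the first factor in \eqref{A.1} is at most $(1-\delta^2/4)^{\ell/4}$.

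$(iii)$ With $z=\tanh\xi$, the function $y=y_{n,m}$ satisfies
\[
y''+Vy=0,\quad V(\xi)=n(n+1)(1-\tanh^2\xi)-m^2,\quad V(0)\ge n(j+1).
\]
Put $b=\frac12[(j+1)/(n+1)]^{1/2}\le\frac12$. For $|\xi|\le b$ one has $\frac34V(0)\le V\le V(0)$, and $b^2V(0)\ge\frac18$. The energy $W=y^2+(y')^2/V$ satisfies $|W'|\le|V'/V|\,W$, and hence varies by at most a factor $2$ on $[-b,b]$. Multiplying the equation by $y$ times the square of a cutoff function and integrating by parts gives
\[
\int_{-b/2}^{b/2}W\,d\xi\le C\int_{-b}^by^2\,d\xi\le C'.
\]
Thus $y^2\le C/b$ on $[-b,b]$. For $j\ge100$ and large $\ell$ this interval covers the region $|z|\le2\ell^{-1/2}$, and \eqref{A.2} follows.
\end{proof}

\end{document}
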